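# The geometry of generalized cohomological field theories, and Deligne–Mumford operads in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko, Shadrin and Tamaroff attached a generalized hypercommutative operad to Batalin–Vilkovisky operators of any order $k$, and left open the geometry behind it. For every $k\ge2$, every degree of the operator and every prime $p$, we determine whether this operad is the mod $p$ homology of a topological operad. The same Koszul duality methods compute the homotopy quotient of the little $d$-disks operad by any compact connected group of rotations. For $SO(d)$ this gives WDVV equations over a ring of Pontryagin classes when $d$ is even, and the associativity of a star product when $d$ is odd.

## 1. Introduction

Fix integers $r,D\ge1$, with $D$ even unless the ground field has characteristic 2. Let $\mathcal H_{r,D}$ be the operad generated by symmetric operations $m_{2+tr}$ of degree $tD$, for $t\ge0$, subject to the WDVV relations
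$$\sum_{j,l\in J,\ i\notin J}m_{[n]/J}\circ m_J=\sum_{i,l\in J,\ j\notin J}m_{[n]/J}\circ m_J .\tag{1}$$
Here $i,j,l\in[n]=\{1,\dots,n\}$ are distinct, $[n]/J$ is obtained by collapsing $J$ to a point, and all other $m_n$ are zero.

In characteristic zero, $\mathcal H_{k-1,2}$ is the operad $\mathrm{HyperCom}_k$ of [DST]. It is the homotopy quotient, by $\Delta$, of the operad of BV algebras whose operator $\Delta$ has order $k$. Other even values of $D$ amount to giving $\Delta$ degree $D-1$, which makes no algebraic difference.

If a group $G$ acts on an operad $O$, write $O/\!/G$ for the homotopy colimit over $BG$ **in the category of operads**. Let $E_V$ be the little disks operad of an orthogonal representation $V$ of $G$. Then $E_V/\!/G$ governs $G$-framed $E_V$-algebras with a trivialization of the $G$-action.

### Previous results

* $\mathcal H_{1,2}$ is the homology of the Deligne–Mumford operad $\overline{\mathcal M}_{0,\bullet+1}$ [G], and this operad is $E_{\mathbb C}/\!/U(1)$ [DC, KMS].
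* The real Deligne–Mumford operad, whose homology is computed in [EHKR], is $E_{\mathbb R}/\!/O(1)$ [KW1]. That paper also studies quotients of higher little disks operads by $\mathbb Z/2$.
* Building on [W], Dotsenko, Hoefel, Shadrin and Solomadin [DHSS] identified $E_{\mathbb C^q}/\!/U(1)$ with the operad of Chen–Gibney–Krashen spaces and computed its homology. They also realized the order-one operad $\mathrm{HyperCom}_1$.
* Equivariant models of $E_V$ itself are given in [KW2, BCH].

I know of no earlier realization or obstruction for any order $k\ge3$, and of no computation of $E_{\mathbb R^d}/\!/SO(d)$ for $d\ge3$.

### New results

**Theorem A.** *Let $p$ be a prime. There is a topological operad $X$ with $H_*(X;\mathbb F_p)\cong\mathcal H_{r,D}$ if and only if either*

* *$p=2$, $r=1$ and $D\in\{1,2,4\}$, or*
* *$p$ is odd and $D=2s$, where $r\mid s$ and $s\mid p-1$.*

The isomorphism is only one of operads: cup products are not prescribed. Three consequences stand out.

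1. In the grading of [DST], no $\mathrm{HyperCom}_k$ with $k\ge3$ is realizable at any prime.
2. At $p=2$ only the real, complex and quaternionic Deligne–Mumford cases occur. So no grading makes an order $k\ge3$ realizable at all primes.
3. If $\Delta$ has degree $2k-3$, every order is realized at each odd prime $p\equiv1\pmod{k-1}$. The realization is the operad of Galois coinvariants of the $p$-completed Deligne–Mumford operad.

In order three, one family of compact spaces works at all odd primes and rationally. It is the moduli space of stable genus zero curves with unoriented components (Proposition 4.2).

For the second theorem, let $e_d=H_*(E_{\mathbb R^d})$. For a graded ring $R$ and an $R$-linear quadratic operad $P$, let $\operatorname{Res}_RP$ be the operad whose algebras are vector spaces $A$ with a continuous $R$-linear $P$-algebra structure on $A\widehat\otimes R$. Its generators and relations are the coefficients of those of $P$ in a basis of $R$.

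**Theorem B.** *Use real coefficients. Let $G$ be a compact connected Lie group, $V$ an orthogonal representation of dimension $d\ge2$, and $R=H^*(BG)$. Then the chain operad of $E_V/\!/G$ is formal. Its homology $H$ is as follows.*

**(a)** *Let $d$ be even, with Euler class $e\neq0$. The associated graded of $H$, for the powers of its augmentation ideal, is the Koszul operad of $R/(e)$-linear solutions of (1) on $A\widehat\otimes R/(e)$, with $m_n$ of degree $d(n-2)$ for all $n\ge2$. If $G$ is transitive on the unit sphere, $H$ itself is this operad.*

**(b)** *If $d$ is even and $e=0$, then $H=\operatorname{Res}_R(R\otimes e_d)$, which is Koszul.*

**(c)** *Let $d$ be odd, with top Pontryagin class $\mathfrak p\in R^{2d-2}$. Then $H=\operatorname{Res}_RP_{\mathfrak p}$, which is Koszul. Here $P_{\mathfrak p}$ is generated by a commutative product of degree $0$ and a Lie bracket of degree $d-1$, subject to the Leibniz rule and*
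$$(ab)c-a(bc)=\mathfrak p\,[b,[a,c]].$$

**Corollary (the $d$-dimensional WDVV equations).** *An algebra over $H_*(E_{\mathbb R^d}/\!/SO(d))$ is a graded vector space $A$ with the following structure.*

* *For $d=2q$: a solution of (1) on $A[[p_1,\dots,p_{q-1}]]$, linear in the $p_i$.*
* *For $d=2q+1$: an associative product $a*b=\sum_j\hbar^jB_j(a,b)$ on $A[[p_1,\dots,p_{q-1},\hbar]]$, linear in these variables, with $B_j$ symmetric for even $j$ and antisymmetric for odd $j$. Here $\hbar^2=p_q$.*

So in dimension three the analogue of a tree-level cohomological field theory is a symmetric star product.

**Sources of ideas.** That Koszul duality turns homotopy quotients into invariants appears in [KW1]. Realizing cohomology through roots of unity in $\mathbb Z_p$ goes back to Sullivan [Su] and Clark–Ewing [CE]. The operad $P_{\mathfrak p}$ is a graded form of the Livernet–Loday operad [MR]. A link between rotation-equivariance and quantization is familiar in physics [BBBDN]. Theorem B uses the model of [KW2] as an input; Theorem A does not.

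## 2. Koszul duality and homotopy colimits

We work over a field $\mathbb F$. Operads are reduced: they have nothing in arity 0 and only the identity in arity 1. We write $\overline O$ for the part of arity at least 2. In Theorem A we may assume $X$ reduced, by passing to a suboperad.

For a dg operad $O$, let $K(O)$ be the linear dual of its bar construction, and let $HK(O)$ be its homology. For a topological operad, first take chains. We use three standard facts. They hold in every characteristic, because trees with labelled leaves and no nullary vertices have no automorphisms (see [F] for bar–cobar duality in this setting).

**(K1)** $K$ preserves quasi-isomorphisms. We have $O\simeq KK(O)$ if each $HK(O)(n)$ is degreewise finite-dimensional and bounded on one side. This will always be the case.

**(K2)** $\overline{K(O/\!/G)}\simeq\overline{K(O)}^{\,hG}$, compatibly with composition. Indeed, chains preserve homotopy colimits of operads. The reduced bar complex is a shift of the derived indecomposables, a left adjoint. Finally, homotopy limits of operads are computed aritywise.

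**(K3)** Filtering by the number of vertices gives a multiplicative spectral sequence $HK(H_*O)\Rightarrow HK(O)$. A filtration of $O$ gives a spectral sequence $HK(\operatorname{gr}O)\Rightarrow HK(O)$.

A weight-graded operad $Q$ is *Koszul* if its bar homology is concentrated where the weight equals the number of vertices. Then $K(Q)$ is quasi-isomorphic to a quadratic operad $Q^\dagger$. The generators of $Q^\dagger$ are dual to the weight one part of $Q$, and its relations are dual to the weight two part.

The operads $\mathrm{Lie}$ and $e_d$ are Koszul over any field [F, GJ]. Since $e_d$ has binary generators, (K3) gives $HK(E_V)=e_d^\dagger$.

Let $FM_V\simeq E_V$ be the Fulton–MacPherson operad. Its points are trees of configurations in $V$, each taken modulo translations and dilations. Its strict operadic quotient $FM_V/G$ also divides each configuration, separately, by $G$.

**Lemma 2.1.** *Suppose a compact Lie group $G$ acts on the unit sphere of $V$ with finite stabilizers of order invertible in $\mathbb F$. Then $E_V/\!/G\to FM_V/G$ is an $\mathbb F$-homology isomorphism.*

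*Proof.* The operad $FM_V$ is built by attaching, for $n=2,3,\dots$, the free operad on the manifold $FM_V(n)$ along the free operad on its boundary [Sa]. The boundary has an equivariant collar, so these pushouts are homotopy pushouts, also after dividing by $G$.

Colimits commute with pushouts and free operads. Hence the two quotients are built in the same way from the Borel constructions and the orbit spaces of these pairs. These have the same homology by the assumption on stabilizers. ∎

A family $\mathcal N$ of subsets of a finite set $A$, each of size at least 2, is *nested* if any two members are disjoint or comparable. For $I\in\mathcal N\cup\{A\}$, let $I/\mathcal N$ be obtained from $I$ by collapsing each maximal member of $\mathcal N$ strictly contained in $I$.

The next lemma is an operadic version of a change-of-rings criterion for algebras [PP, Ch. 2]. For a right $L$-module $M$, let $\operatorname{Tor}^L(M)$ be the homology of the one-sided bar complex. This complex is spanned by trees whose root is labelled by $M$ and whose other vertices are labelled by $\overline L$.

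**Lemma 2.2.** *Let $Q=L\oplus M$ be a weight-graded operad, where $L$ is a Koszul suboperad and $M$ is a right $L$-submodule. Suppose $\operatorname{Tor}^L_i(M)$ is concentrated in weight $i+1$ for all $i$. Then $Q$ is Koszul, and*
$$\dim Q^\dagger(A)=\sum_{\mathcal N}\dim L^\dagger(\nu_{\mathcal N})\prod_{I\in\mathcal N}\dim\operatorname{Tor}^L(M)(I/\mathcal N).$$
*Here $\nu_{\mathcal N}$ counts the maximal members of $\mathcal N$ and the points of $A$ lying in no member.*

*Proof.* The bar complex of $Q$ is spanned by trees with vertices coloured $L$ or $M$. Let $I_v$ be the set of leaves above a vertex $v$, and put
$$\varphi=\sum_{v\text{ coloured }M}(|A|+1-|I_v|).$$
Contracting an edge whose upper vertex is coloured $L$ preserves the family $\mathcal N=\{I_v: v\text{ coloured }M\}$. Contracting an edge whose upper vertex $v$ is coloured $M$ deletes $I_v$ from this family, and adds at most one strictly larger set. So it lowers $\varphi$.

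Filter by $\varphi$. The graded complex is a sum over $\mathcal N$. Each summand is the tensor product of the bar complex of $L$ in arity $\nu_{\mathcal N}$ with one-sided bar complexes of $M$ on the sets $I/\mathcal N$. By hypothesis, its homology lies where the weight equals the number of vertices. Later differentials preserve the weight and lower the number of vertices, so they vanish. ∎

## 3. Gravity operads with coefficients

Let $\mathrm{Ger}=\mathrm{Com}\circ\mathrm{Lie}$ be the Gerstenhaber operad, with product $\mu$ of degree 0 and symmetric bracket $\lambda$ of cohomological degree 1. Let $\mathrm{Ger}^w$ be the span of the monomials containing $w$ products. It is the free right $\mathrm{Lie}$-module on the $(w+1)$-fold product $\mu_{w+1}$.

The derivation $\partial$ with $\partial\mu=\lambda$ and $\partial\lambda=0$ is the differential of the Koszul complex of $\mathrm{Lie}$. So it is exact in arities at least 2. Put
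$$\mathrm{Grav}^w=\partial\,\mathrm{Ger}^{w+1},\qquad g_n=\partial\mu_n\in\mathrm{Grav}^{n-2}(n).$$
With the identity, the spaces $\mathrm{Grav}^w$ form Getzler's gravity operad $\ker\partial$. Its weight grading counts brackets. The free resolution
$$\cdots\to\mathrm{Ger}^{w+2}\to\mathrm{Ger}^{w+1}\to\mathrm{Grav}^w\to0$$
shows that
$$\operatorname{Tor}_i^{\mathrm{Lie}}(\mathrm{Grav}^w)\text{ is one-dimensional, of arity }w+2+i\text{ and weight }i+1.\tag{2}$$

Let $\Lambda=\bigoplus_{w\ge0}\Lambda_w$ be a commutative unital algebra with $\Lambda_v\Lambda_w\subset\Lambda_{v+w}$. Assume that each $\Lambda_w$ also has a nonnegative cohomological grading of finite type, even unless the characteristic is 2. Define
$$\mathrm{Grav}_\Lambda=\mathbb F\,\mathrm{id}\oplus\bigoplus_w\Lambda_w\otimes\mathrm{Grav}^w .$$

Let $\mathrm{Hyp}_\Lambda$ be generated by symmetric operations $m_{n,\alpha}$ of degree $|\alpha|$, where $\alpha$ runs over a basis of $\Lambda_{n-2}$. Its relations say that the sums $m_n=\sum_\alpha\alpha\,m_{n,\alpha}$ satisfy (1) $\Lambda$-linearly. For $\Lambda=\mathbb F[x]$, with $x\in\Lambda_r$ of degree $D$, this operad is $\mathcal H_{r,D}$.

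**Proposition 3.1.** *$\mathrm{Grav}_\Lambda$ is Koszul, with dual $\mathrm{Hyp}_\Lambda$.*

Special cases in characteristic zero are in [G, DST, DHSS].

*Proof.* Apply Lemma 2.2 to $L=1\otimes\mathrm{Lie}$. A complement is a sum of copies of the modules $\mathrm{Grav}^w$, so (2) gives Koszulness.

In arity $n$ the weight one part is $\Lambda_{n-2}\otimes g_n$, and the weight two part is $\Lambda_{n-3}\otimes\mathrm{Grav}^{n-3}(n)$. By exactness of $\partial$, the space $\mathrm{Grav}^{n-3}(n)$ is spanned by the elements $\gamma_{ab}=g_{[n]/\{a,b\}}\circ g_{\{a,b\}}$, with the single relation $\sum\gamma_{ab}=0$. Applying $\partial$ to $\mu_{[n]/J}\circ g_J$ gives
$$g_{[n]/J}\circ g_J=\sum_{\{a,b\}\subset J}\gamma_{ab}.$$
The dual of $\mathrm{Grav}^{n-3}(n)$ consists of the functions on pairs with sum zero. It is spanned by the differences $\delta_{jl}-\delta_{il}$. Tensored with $\Lambda_{n-3}^\vee$, these give exactly the coefficients of (1). ∎

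Call $(\mathcal N,t)$ *admissible* if $\mathcal N$ is nested and $t=(t_I)_{I\in\mathcal N}$ are positive integers with $t_Ir+2\le|I/\mathcal N|$. Put $\ell(A)=\lfloor(|A|-2)/r\rfloor+1$.

**Corollary 3.2.** *Let $\mathcal H=\mathcal H_{r,D}$, mapping onto its degree zero part $\mathrm{Com}$.*

1. *$\dim\mathcal H(A)$ is the number of admissible pairs on $A$.*
2. *$\operatorname{Tor}^{\mathcal H}_i(\overline{\mathcal H},\mathrm{Com})=0$ for $i>0$. The space $(\overline{\mathcal H}\circ_{\mathcal H}\mathrm{Com})(A)$ is one-dimensional in each degree $tD$ with $0\le t<\ell(A)$, and zero in other degrees.*

*Proof.* Part 1 is the formula of Lemma 2.2 combined with (2).

For part 2, use the Koszul resolution of $\overline{\mathcal H}$. The linear dual of the resulting complex is the Koszul complex of the right $\mathrm{Lie}$-module $\bigoplus_{t\ge0}x^t\mathrm{Grav}^{tr}$. By (2), it has one class in arity $n$ for each $t$ with $tr+2\le n$. The module component of this class has arity $tr+2$, so it is the weight one element $x^tg_{tr+2}$. The class therefore corresponds to $\operatorname{Tor}_0^{\mathcal H}$, in degree $tD$. ∎

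**Lemma 3.3.** *Suppose $HK(O)\cong\mathrm{Grav}_\Lambda$, with $\Lambda$ in even degrees. Then $\operatorname{gr}H_*O\cong\mathrm{Hyp}_\Lambda$ for the powers of the augmentation ideal. If $\mathrm{Hyp}_\Lambda=\mathcal H_{r,D}$, then $H_*O\cong\mathcal H_{r,D}$.*

*Proof.* By (K1), (K3) and Proposition 3.1, there is a multiplicative spectral sequence $\mathrm{Hyp}_\Lambda\Rightarrow H_*O$. It degenerates by parity. The associated graded is generated in weight one, so the filtration is the one stated.

In $\mathcal H_{r,D}$, every monomial of arity $n$ and degree $tD$ has $n-1-tr$ vertices. So in that case there is no extension problem. ∎

## 4. Theorem A: constructions

**Lemma 4.1.** *Over any field,*
$$HK(E_{\mathbb C^q}/\!/U(1))\cong\mathrm{Grav}_\Lambda,\qquad\Lambda=(\mathbb F[u]/u^q)[x],$$
*where $u\in\Lambda_0$ has degree $2$ and $x\in\Lambda_1$ has degree $2q$. Also $HK(E_{\mathbb H}/\!/Sp(1))\cong\mathrm{Grav}_{\mathbb F[x]}$, with $x\in\Lambda_1$ of degree $4$.*

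*Proof* (compare [W]). In both cases $H^*(BG)=\mathbb F[u]$, and the Euler class is $\pm u^q$, where $q=1$ for $Sp(1)$. Let $d=\dim V$. The operad $e_d^\dagger$ is $\mathrm{Ger}$, regraded so that $\mu$ has cohomological degree $d$.

The homotopy fixed point spectral sequence from (K2) starts with $\mathbb F[u]\otimes\overline{e_d^\dagger}$. In each arity its rows are $d-1$ apart, so its first possible differential is $u^q$ times a derivation. The Gysin sequence in arity 2 identifies that derivation with $\pm\partial$.

The next page is $\overline{\mathrm{Grav}_\Lambda}$. It lies in columns less than $d$, so there are no further differentials. In arity $n$, the summand $u^ax^w\mathrm{Grav}^w$ has cohomological degree
$$a|u|+(d-1)w+n-1,\qquad0\le a|u|\le d-2.\tag{3}$$
This degree determines $(a,w)$, so there is no extension problem. ∎

**The prime 2.** By Lemmas 4.1 and 3.3, the operads $E_{\mathbb C}/\!/U(1)$ and $E_{\mathbb H}/\!/Sp(1)$ realize $\mathcal H_{1,2}$ and $\mathcal H_{1,4}$.

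The mod 2 homology of $\overline{\mathcal M}_{0,n+1}(\mathbb R)$ is that of the complex variety with degrees halved, and the isomorphism matches the classes of closed strata [EHKR, §5]. Composition sends such classes to such classes. So the real operad realizes $\mathcal H_{1,1}$.

**Odd primes.** Let $s=qr$ divide $p-1$. The operad $T=FM_{\mathbb C^q}/U(1)$ consists of trees of configurations in $\mathbb C^q$ modulo translations and complex homotheties. Its components are the Chen–Gibney–Krashen spaces. They are smooth projective rational varieties, the operad is defined over $\mathbb Q$, and their integral cohomology is generated by divisor classes defined over $\mathbb Q$ [CGK, DHSS]. Lemmas 2.1 and 4.1 give $HK(T)=\mathrm{Grav}_\Lambda$.

By étale homotopy theory, $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts homotopy coherently on the $p$-completed operad $T^\wedge_p$ [Su, CH]. This operad has the same mod $p$ homology as $T$.

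Choose a Galois element $\sigma$ whose mod $p$ cyclotomic character has order $s$. Replacing $\sigma$ by its prime-to-$p$ part, we may assume that the closed subgroup it generates has order prime to $p$. That subgroup is uniquely $p$-divisible. Hence $1\mapsto\sigma$ extends to an action of the discrete group $\Gamma=\mathbb Z[1/p]$. Put
$$X=T^\wedge_p/\!/\Gamma .$$

The finite quotients of $\Gamma$ have order prime to $p$, and its subgroups of finite index are mod $p$ acyclic. So (K2) gives $HK(X)=(\mathrm{Grav}_\Lambda)^\sigma$.

The element $\sigma$ acts on $H^{2j}(T(n);\mathbb F_p)$ by $\zeta^j$, where $\zeta$ has order $s$. By (K3) and Lemma 3.3, $HK(T)$ is an equivariant subquotient of $HK(\operatorname{gr}H_*T)=\mathrm{Grav}_\Lambda$. In the latter, $u^ax^w\mathrm{Grav}^w$ has internal degree $2(a+qw)$. By (3), $\sigma$ therefore acts on this summand of $HK(T)$ by $\zeta^{a+qw}$.

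Since $0\le a<q$, the condition $qr\mid a+qw$ means that $a=0$ and $r\mid w$. Thus $HK(X)=\mathrm{Grav}_{\mathbb F_p[x^r]}$, and $x^r$ has degree $2s$. Lemma 3.3 gives $H_*(X;\mathbb F_p)\cong\mathcal H_{r,2s}$. This proves the existence half of Theorem A. ∎

**Proposition 4.2.** *Let $U(n)^{\mathrm{unor}}$ be the quotient of $\overline{\mathcal M}_{0,n+1}$ obtained by allowing each irreducible component of a curve to be replaced by its complex conjugate. Over any field of characteristic different from 2, the homology of this operad is $\mathcal H_{2,4}$.*

*Proof.* The operad is $FM_{\mathbb C}/O(2)$, and Lemma 2.1 applies. By (K2), its $HK$ is the conjugation-invariant part of the gravity operad. The generator $g_n$ is dual to the fundamental class of $\overline{\mathcal M}_{0,n+1}$, so conjugation acts on $\mathrm{Grav}^w$ by $(-1)^w$. Apply Lemma 3.3. ∎

## 5. Theorem A: obstructions

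Let $X$ be a reduced topological operad with $H_*(X;\mathbb F_p)=\mathcal H=\mathcal H_{r,D}$. After rescaling, $m_2$ is the class of a point.

We first show that the operad structure forces certain cup products. We then prove an equivariant relation, and finally count characters.

### 5.1. Forced cup products

The degree $D$ part of $\mathcal H(A)$ is spanned by classes $c(B_1,\dots,B_{r+2})$, where the $B_i\subset A$ are disjoint and nonempty. To form this class, multiply the inputs in each $B_i$, apply $m_{r+2}$, and multiply the result by the remaining inputs.

For $S\subset A$, define $y_S\in H^D(X(A))$ by
$$\langle y_S,c(B_1,\dots,B_{r+2})\rangle=\begin{cases}1&\text{if $S\subset\bigcup B_i$ and $S$ meets every $B_i$,}\\0&\text{otherwise.}\end{cases}$$
These are analogues of Yuzvinsky's generators for wonderful models [Y].

To check that $y_S$ is well defined, apply (1) to blocks $B_1,\dots,B_{r+3}$. The left side has two terms: one merges $B_j$ with $B_l$, and the other omits $B_i$. The value of $y_S$ on their sum is 1 if $S$ lies in the union of the blocks and misses at most one block, that block being one of $B_i,B_j,B_l$. Otherwise the value is 0. This is symmetric in $i$ and $j$, as required.

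Write $Y=y_A$. Two properties follow directly from the definition.

* $y_S=0$ if $|S|\le r+1$.
* Under $X(A/J)\times X(J)\to X(A)$, the class $y_S$ pulls back to $y_S$ on $X(J)$ if $S\subset J$. Otherwise it pulls back to $y_{S'}$ on $X(A/J)$, where $S'$ is the image of $S$.

**Lemma 5.1.** *Let $n=tr+2$ with $t\ge1$. Then $\langle y_S^t,m_n\rangle$ is $1$ for $S=[n]$, and $0$ for proper subsets $S$.*

*Proof.* For $t=1$ this is the definition. Let $t\ge2$. For $S\subset[n]$ of size $\nu$, put
$$\alpha(\nu)=\langle y_S^t,m_n\rangle,\qquad\beta(\nu)=\langle Yy_S^{t-1},m_n\rangle .$$
These depend only on $\nu$, because $m_n$ is symmetric.

Now take $S\subset[n+1]$ of size $\nu$ with $3\le\nu\le n$. Choose $i\notin S$ and distinct $j,l\in S$, and consider (1) in arity $n+1$.

Evaluate $y_S^t$ on it. On the left only $J=\{j,l\}$ and $J=[n+1]\setminus\{i\}$ contribute. On the right only $J=\{i,l\}$ contributes. Hence $\alpha(\nu-1)+\alpha(\nu)=\alpha(\nu)$, which proves the vanishing statement.

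Next evaluate $Yy_S^{t-1}$. On the left, the possible contributions come from $J=\{j,l\}$ and from the sets $J\supset S$ of size $n-r$. By induction on $t$, the latter contribute 1 if $J=S$ and 0 otherwise. On the right only $J=\{i,l\}$ contributes. Hence
$$\beta(\nu-1)+\delta_{\nu,n-r}=\beta(\nu).$$
Since $\beta(2)=0$, we get $\beta(n)=1$. ∎

By restriction along compositions, $Y^t\ne0$ on $X(A)$ whenever $t<\ell(A)$.

For a nested family $\mathcal N$, define the *stratum*
$$Z_{\mathcal N}=\prod_{I\in\mathcal N\cup\{A\}}X(I/\mathcal N).$$
It has a composition map to $X(A)$ and a projection $\rho$ to its *root factor* $X(A/\mathcal N)$. The class $y_S$ restricts to the factor indexed by the smallest $I$ containing $S$.

To an admissible pair attach the monomial $\prod_{I\in\mathcal N}y_I^{t_I}$. Call $\sum t_I|I|$ its *size*.

**Lemma 5.2.** *The admissible monomials form a basis of $H^*(X(A))$. More precisely, suppose $(\mathcal N,t)$ has minimal size among the monomials occurring in a linear combination, and has coefficient $c$. Then the restriction of the combination to $Z_{\mathcal N}$ has component $c\bigotimes_IY^{t_I}\neq0$ in multidegree $(t_ID)_I$, where $t_A=0$ if $A\notin\mathcal N$.*

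*Proof.* Each $y_{I'}$ restricts to a factor indexed by some $I\supset I'$. So any other monomial restricting to this multidegree has strictly smaller size. The monomial $(\mathcal N,t)$ itself restricts to $\bigotimes Y^{t_I}$, which is nonzero by admissibility. This proves the second statement, and hence linear independence. Corollary 3.2(1) finishes the proof. ∎

### 5.2. Projective spaces attached to $X$

Let $W$ be the two-sided bar construction $B(\overline X,X,\mathrm{Com})$, where $\mathrm{Com}$ is the terminal reduced operad. It is a right $\mathrm{Com}$-module, so a surjection $A\to A'$ induces a map $W(A')\to W(A)$. There is also a $\Sigma_A$-equivariant map $X(A)\to W(A)$.

Corollary 3.2(2) gives $H_*W=\overline{\mathcal H}\circ_{\mathcal H}\mathrm{Com}$. Thus $H^*(W(A))$ is the subring of $H^*(X(A))$ that annihilates all $a\circ_ib$ with $a\in\overline{\mathcal H}$ and $\deg b>0$. It contains $Y$. By Lemma 5.1 and the dimension count,
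$$H^*(W(A))=\mathbb F_p[Y]/(Y^{\ell(A)}).$$
The maps induced by surjections preserve $Y$. So $W_\infty=\operatorname{hocolim}_nW([n])$, formed along surjections $[n+1]\to[n]$, has cohomology $\mathbb F_p[y]$ with $|y|=D$.

The classical solution of Steenrod's problem in one variable (see [AG]) says that such a space exists only if
$$D\in\{1,2,4\}\quad(p=2),\qquad\qquad D=2s\text{ with }s\mid p-1\quad(p\text{ odd}).$$
It remains to prove that $r=1$ for $p=2$, and that $r\mid s$ for odd $p$.

Put $s=D$ if $p=2$. Let $\mathbb F_p[h]$ be the cohomology of $\mathbb{RP}^\infty$ if $p=2$, and of $\mathbb{CP}^\infty$ otherwise. After rescaling $y$, **the map $y\mapsto h^s$ commutes with Steenrod operations**.

For $p=2$ this holds for degree reasons. For odd $p$, write $P^1y=c\,y^{1+(p-1)/s}$. The identity $(P^1)^sy=s!\,y^p$ gives $(c/s)^s=1$, so rescaling $y$ makes $c=s$. The operations $P^i$ with $i\le s<p$ are determined by $P^1$. The rescaling does not affect any vanishing statement below.

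The projections from $A\times[n]$ give $\Sigma_A$-equivariant maps
$$W(A)\longrightarrow\operatorname{hocolim}_nW(A\times[n])\longleftarrow W_\infty .$$
The right-hand map is a homology isomorphism, and its source has trivial action. So for any group $G$ acting on $A$, the class $Y$ has a canonical equivariant lift $y$. By Leray–Hirsch,
$$H^*_G(W(A))=H^*(BG)[y]/(f_{G,A}),\tag{4}$$
with $f_{G,A}$ monic of degree $\ell(A)$. This presentation is compatible with Steenrod operations. It is natural in $G$ and in equivariant surjections.

### 5.3. An equivariant relation

Let $\pi$ be cyclic of order $p$, and let $z$ be the polynomial generator of $H^*(B\pi)$. For a $\pi$-space $Z$, put $\widehat H(Z)=H^*_\pi(Z)[z^{-1}]$. Write $\widehat H$ for its value on a point.

We use the multiplicative norm $N:H^D(Z)\to H^{pD}_\pi(Z)$. It is the pullback of the external $p$-th power along the equivariant map $Z\to Z^\pi$, $x\mapsto(g^{-1}x)_g$, where $Z^\pi$ here denotes the $p$-fold product. The norm is natural, and $N(a)$ lifts $\prod_gga$. For a trivial action it is the total Steenrod power. In particular, on $W_\infty$,
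$$N(y)=(h^p-z^{p-1}h)^s,\tag{5}$$
which is a monic polynomial of degree $p$ in $y=h^s$.

**Lemma 5.3.** *Let $\pi$ act on $A$, and let $Z$ be $X(A)$ or an invariant stratum. The localized Serre spectral sequence converging to $\widehat H(Z)$ degenerates. Its $E_2$-page is free over $\widehat H$ on the invariant basis monomials.*

*Proof.* By Lemma 5.2, $\pi$ permutes a monomial basis of $H^*(Z)$. Free orbits have no Tate cohomology, which gives the description of $E_2$.

It suffices to lift each invariant monomial to equivariant cohomology. Such a monomial is a product of orbit products $\prod_ggy_S$ and of classes $y_S$ with $S$ an invariant subset of an invariant factor $X(B)$. The former lift by the norm.

For the latter, the only obstruction is the transgression in $H^{D+1}(B\pi)$, because there is no cohomology in degrees strictly between $0$ and $D$. If $S=B$, it vanishes by §5.2. Otherwise it can be computed on $X(B/S)\times X(S)$. There $y_S$ is pulled back from the class $Y$ on $X(S)$, which lifts. ∎

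Consequently:

* the classes $1,y,\dots,y^{\ell(A)-1}$ are independent over $\widehat H$;
* for each invariant stratum, $\rho^*$ is injective on $\widehat H(-)$;
* the leading terms of classes in the image of $\rho^*$ involve only the root factor.

Here "leading" refers to the highest fibre degree in the Serre filtration.

Call a class in $\widehat H(X(A))$ *rooted* if its restriction to every invariant stratum lies in the image of $\rho^*$. Rooted classes form an $\widehat H$-subalgebra. This subalgebra contains $y$: the class $Y$ restricts to $\rho^*Y$, and two equivariant lifts of a class of degree $D$ differ by an element of $H^D(B\pi)$.

**Lemma 5.4.** *A rooted class of fibre degree at most $jD$ is a polynomial in $y$ over $\widehat H$, of degree at most $j$.*

*Proof.* Subtract a multiple of $y^j$ so that the term of fibre degree $jD$ does not contain $Y^j$. Suppose this term is still nonzero. Choose an invariant monomial $(\mathcal N,t)$ of minimal size in it. The family $\mathcal N$ is invariant and contains a proper subset of $A$.

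By Lemma 5.2, the leading term of the restriction to $Z_{\mathcal N}$ contains the invariant monomial $\bigotimes Y^{t_I}$. This monomial involves a factor other than the root, a contradiction. So the fibre degree has dropped, and we conclude by induction on $j$. ∎

For $b\ge1$, put $A_b=\{*\}\sqcup(\pi\times[b])$, with $\pi$ acting by translation.

**Proposition 5.5.** $f_{\pi,A_r}=N(y)$.

*Proof.* Take $b=pr+1$ and $S=\{*\}\sqcup(\{1\}\times[b])\subset A_b$. Consider
$$\xi=N(Y-y_S)\in\widehat H(X(A_b)).$$

*The class $\xi$ is rooted.* Suppose $S\subset I$ for a member $I$ of an invariant nested family. All translates of $I$ contain $*$ and have the same size, so they equal $I$. The translates of $S$ cover $A_b$, so $I=A_b$. Hence $Y-y_S$ restricts to the root factor of every invariant stratum, and so does its norm.

The class $\xi$ comes from $H_\pi^{pD}$. By Lemma 5.4, it equals $\phi(y)$ for a polynomial $\phi$ of degree at most $p$.

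*The class $\xi$ is zero.* Restrict to the stratum of the family $\{\pi\times\{i\}\}_{i\in[b]}$. Its root factor is $X(A_b/\pi)$, and $S$ maps onto $A_b/\pi$. So $Y-y_S$ restricts to zero. It follows that $\phi(y+c)=0$ on the root factor, for some $c\in H^D(B\pi)$. But $|A_b/\pi|=pr+2$, so $1,y,\dots,y^p$ are independent there. Hence $\phi=0$.

*Conclusion.* Restrict $\xi=0$ to the stratum of the family $\{\{g\}\times\{r,\dots,b\}\}_{g\in\pi}$. Its root factor is $X(A_r)$. The image of $S$ has $r+1$ elements, so $y_S$ restricts to zero. Therefore $N(y)=0$ in $\widehat H(X(A_r))$.

Now $\ell(A_r)=p$. So $N(y)-f_{\pi,A_r}$ is a polynomial in $y$ of degree less than $p$ that vanishes in $\widehat H(X(A_r))$. By independence of $1,\dots,y^{p-1}$, it is zero. ∎

### 5.4. Counting characters

Let $G=\pi^r$ act on $A_r$, with the $i$-th factor translating $\pi\times\{i\}$. Let $f$ be $f_{G,A_r}$ modulo the nilpotent elements of $H^*(BG)$. Substituting $y=h^s$, regard $f$ as an element of $\mathbb F_p[z_1,\dots,z_r,h]$.

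By (4), the ideal $(f)$ is stable under Steenrod powers (squares if $p=2$). Serre's theorem [Se] says that the zero set of such a homogeneous ideal is a union of linear subspaces defined over $\mathbb F_p$. Hence
$$f=\prod_{\chi\in\operatorname{Hom}(G,\mathbb F_p)}(h-\chi)^{n_\chi},\qquad\sum_\chi n_\chi=ps.$$
The multiplicities satisfy three constraints.

1. The normalizer of $G$ in $\Sigma_{A_r}$ contains $(\mathbb F_p^\times)^r\rtimes\Sigma_r$. So $n_\chi$ depends only on the number of nonzero coordinates of $\chi$.
2. There is an equivariant surjection from $A_r$ to a two-point set with trivial action, for which the polynomial in (4) is $y$. So $y$ divides $f$, that is, $n_0\ge s$.
3. By Proposition 5.5 and (5), the restriction of $f$ to the diagonal $\pi\subset G$ is $(h^p-z^{p-1}h)^s$. So exactly $s$ characters, counted with multiplicity, vanish on the diagonal.

By constraints 2 and 3, $n_0=s$, and no nonzero character that occurs vanishes on the diagonal.

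**Let $p$ be odd.** For every $j\ge2$ there are $j$ nonzero elements of $\mathbb F_p$ with sum zero. By constraint 1, no character with two or more nonzero coordinates occurs. The $r(p-1)$ characters with one nonzero coordinate have a common multiplicity $q$. Thus
$$ps=s+q\,r(p-1),$$
so $s=qr$.

**Let $p=2$.** Then $f=h^s(h^s+c)$ for some $c\in H^*(BG)$. Since $s$ is a power of 2, this equals $h^s(h+\chi)^s$ for a single character $\chi$, and $\chi\neq0$.

Suppose $r\ge2$, and let $\tau$ generate one factor of $G$. The set $A_r/\tau$ has trivial $\tau$-action and $2r\ge r+2$ elements, so its polynomial in (4) is $y^2$. By naturality, $y^2$ divides the restriction of $f$ to $\langle\tau\rangle$. Thus $\chi(\tau)=0$ for every factor, a contradiction. So $r=1$.

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Coefficients are now real. Since $G$ is connected, $R$ is a polynomial algebra and a model for $C^*(BG)$.

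Every complex with $G$-action and finite-dimensional homology is a finite extension of shifts of the trivial representation. On such complexes, homotopy fixed points therefore give an exact symmetric monoidal functor to dg $R$-modules, compatible with restriction of groups. So (K2) becomes
$$\overline{K(E_V/\!/G)}\simeq\overline{\Omega_R\,C^*_G(E_V)},\qquad C^*_G(E_V)\simeq R\otimes^{\mathbb L}_{H^*(BSO(d))}C^*_{SO(d)}(E_V).\tag{6}$$
Here $\Omega_R$ is the $R$-linear cobar construction, applied to the homotopy cooperad of equivariant cochains.

We use the following theorem of Khoroshkin and Willwacher [KW2, Theorem 1.6]; for $d=2$ see also [GS].

> A model for $C^*_{SO(d)}(E_V)$ over $H^*(BSO(d))$ is $H^*(BSO(d))\otimes\mathsf{Graphs}_d$, where $\mathsf{Graphs}_d$ is Kontsevich's graph cooperad, with differential twisted by an element of the graph complex. For even $d$, this element is a nonzero multiple of $e$ times the one-vertex loop. For odd $d$, it is $\sum_{j\ge1}c_j\mathfrak p^j\theta_j$, where $c_j\in\mathbb R$ and $\theta_j$ has two vertices joined by $2j+1$ edges.

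Recall that killing the graphs with internal vertices is a quasi-isomorphism $\mathsf{Graphs}_d\to e_d^\vee$. Give a graph the weight (number of edges) minus (number of internal vertices). The untwisted differential preserves this weight, and cohomology of weight $w$ lies in degree $(d-1)w$. The loop acts by deleting an edge, and $\theta_j$ lowers the weight by $2j$.

### 6.1. Even dimensions

Deleting an edge preserves the internal vertices. So it descends to $e_d^\vee$, where it is dual to the derivation taking the product to the bracket. This derivation induces $\pm\partial$ on $e_d^\dagger$, compatibly with the quasi-isomorphism $K(e_d)\to e_d^\dagger$. After rescaling $e$, formula (6) gives
$$K(E_V/\!/G)\simeq K':=\mathbb R\,\mathrm{id}\oplus\big(R\otimes\overline{e_d^\dagger},\ e\partial\big).\tag{7}$$

Suppose $e\ne0$. Then $e$ is not a zero divisor, so the cycles of $\overline{K'}$ are $R\otimes\ker\partial$ and the boundaries are $eR\otimes\ker\partial$. Thus $H(K')=\mathrm{Grav}_\Lambda$, where $\Lambda=(R/e)[x]$ and $x\in\Lambda_1$ has degree $d$. Lemma 3.3 gives $\operatorname{gr}H=\mathrm{Hyp}_\Lambda$, which is the operad described in (a).

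For formality, give $K'$ the extra grading (cohomological degree) minus (number of brackets). The differential preserves it, so it passes to $K(K')\simeq C_*(E_V/\!/G)$. On each generator of $\mathrm{Hyp}_\Lambda$ the extra grading equals the homological degree. Hence the same holds on all of $H$.

So the homology of $K(K')$ is concentrated in degree zero for the difference of these two gradings. Truncating with respect to this difference gives quasi-isomorphisms of operads
$$K(K')\longleftarrow\tau_{\ge0}K(K')\longrightarrow H .$$

If $G$ is transitive on the sphere, then $R/e$ is a polynomial algebra. For $d>2$ it is the cohomology of the classifying space of the stabilizer, which is connected. For $d=2$ the class $e$ is a polynomial generator of $R$.

In this case $R\to R/e$ has an algebra section. The section gives a quasi-isomorphism $\mathrm{Grav}_\Lambda\to K'$, so $H\cong\mathrm{Hyp}_\Lambda$ by Proposition 3.1. This proves (a).

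If $e=0$, the same model shows that $C^*_G(E_V)$ is quasi-isomorphic to the $R$-dual of $P=R\otimes e_d$. We finish this case in §6.3.

### 6.2. Odd dimensions

The model is obtained by extension of scalars from a twisted cooperad $\mathcal A=\mathbb R[\mathfrak p]\otimes\mathsf{Graphs}_d$. Give $\mathfrak p$ weight 2. Then the twisted differential preserves the weight.

Regrade $\mathcal A$ by (degree) minus $(d-1)$(weight). The $\mathfrak p$-adic spectral sequence starts in new degree zero. Hence $H(\mathcal A)$ is concentrated there and is free over $\mathbb R[\mathfrak p]$. Truncation gives quasi-isomorphisms of cooperads
$$\mathcal A\longrightarrow\tau^{\ge0}\mathcal A\longleftarrow H(\mathcal A).$$
All terms are torsion-free over $\mathbb R[\mathfrak p]$, so these maps remain quasi-isomorphisms after extension to $R$. Thus $C^*_G(E_V)$ is quasi-isomorphic to the $R$-dual of the operad
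$$P=\operatorname{Hom}_R(H^*_G(E_V),R).$$
This operad is free over $R$, and $P/R_+P=e_d$.

We claim that $P=P_{\mathfrak p}$. By base change we may take $G=SO(d)$. Let $\mathbb T$ be a maximal torus, and let $\hbar\in H^*(B\mathbb T)$ be the product of the weights of the rotation planes. Then $\hbar\ne0$ and $\hbar^2=\mathfrak p$.

The equivariant cohomology of the unit sphere has basis $1,\omega$, where $\omega$ is the Euler class of the tangent bundle. The antipodal map changes the sign of $\omega$. So the dual basis of $P(2)$ consists of a symmetric product and an antisymmetric bracket.

The $\mathbb T$-fixed line in $V$ gives an equivariant map $E_{\mathbb R}\to E_V$. This induces a map from the associative operad to $P\otimes_RH^*(B\mathbb T)$. The class $\omega$ restricts to $\pm\hbar$ at the two fixed points. Therefore
$$a*b=ab+\hbar[a,b]$$
is associative.

The commutator of an associative product satisfies the Jacobi identity and acts by derivations of the symmetrized product. The associator of the symmetrized product on $(a,b,c)$ is one quarter of the commutator of $b$ with the commutator of $a$ and $c$. Here the commutator is $2\hbar[\,,]$. Cancelling powers of $\hbar$ gives all the relations of $P_{\mathfrak p}$.

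The resulting map $P_{\mathfrak p}\to P$ is an isomorphism modulo $R_+$, and $P$ is free. By the graded Nakayama lemma it is an isomorphism.

### 6.3. Completion of (b) and (c)

In both cases, the equivariant cochains are $R$-dual to an $R$-free binary quadratic operad $P$ with $P/R_+P=e_d$.

In each arity, the cobar construction in (6) is then a finite complex of finitely generated free $R$-modules. Modulo $R_+$ it is $K(e_d)$, a resolution of $e_d^\dagger$. By the graded Nakayama lemma, it is therefore a resolution of the $R$-linear quadratic dual $Q$ of $P$. Moreover $Q$ is $R$-free, with $Q/R_+Q=e_d^\dagger$. Thus
$$K(E_V/\!/G)\simeq Q':=\mathbb R\,\mathrm{id}\oplus\overline Q .$$

Grade $Q'$ by arity minus one, and put $L=e_d^\dagger$. The $R_+$-adic associated graded of $Q'$ is $L\oplus(R_+\otimes\overline L)$. Since $L$ is Koszul, $\operatorname{Tor}_i^L(\overline L)$ is concentrated in weight $i+1$. By Lemma 2.2 and (K3), $Q'$ is Koszul as an operad over $\mathbb R$.

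By (K1), $C_*(E_V/\!/G)\simeq(Q')^\dagger$, which proves formality. The generators of $(Q')^\dagger$ are $\mathbb R$-dual to $Q(2)$, and its relations are $\mathbb R$-dual to $Q(3)$. These two modules are in turn $R$-dual to the generators and relations of $P$. So $(Q')^\dagger$ is presented by the coefficients of the generators and relations of $P$. In other words, it is $\operatorname{Res}_RP$. This proves Theorem B. ∎

**Proof of the Corollary.** For $d=2q$, the group $SO(d)$ is transitive on the sphere, and $R/e=\mathbb R[p_1,\dots,p_{q-1}]$. Apply (a).

For $d=2q+1$, a product with the stated parity is uniquely of the form $a*b=ab+\hbar[a,b]$, with both operations defined over $R$. We saw in §6.2 that associativity implies the relations of $P_{\mathfrak p}$. Conversely, assume these relations. The part of the associator of $*$ that is odd in $\hbar$ vanishes by the Leibniz rule. The even part is
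$$\hbar^2\big([b,[a,c]]+[[a,b],c]-[a,[b,c]]\big),$$
which vanishes by the Jacobi identity. ∎
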